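\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\hsha}{\widehat{\sha}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\proofend}{$\blacksquare$\par\medskip}

\title{Zero Divisors in Free Baxter Algebras\\ and the Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo determined when a free Baxter algebra is a domain, and did the same for
complete free Baxter algebras over locally factorial domains containing $\QQ$.
We derive both theorems in a few lines from the Leibniz rule for the operators
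that remove the last factor of a tensor. In the complete case the argument
needs no factorization and gives more: over any domain $C\supseteq\QQ$, the
complete free Baxter algebra of weight $\lambda$ on a set is a domain if and
only if $\bigcap_r\lambda^rC=0$. We also shorten the proof of Guo's theorem in
positive characteristic.
\end{abstract}

\section{Introduction}

Fix a commutative ring $C$ and an element $\lambda\in C$. A $C$-linear
operator $P$ on a commutative $C$-algebra is a Baxter operator of weight
$\lambda$ if it satisfies
\[ P(x)P(y)=P(xP(y))+P(yP(x))+\lambda P(xy). \]
The identity goes back to Baxter~\cite{Ba}. Free algebras with such an
operator were first constructed by Rota~\cite{Ro} and Cartier~\cite{Ca}. Guo
and Keigher~\cite{GK1,GK2} later constructed the free Baxter algebra
$\sha_C(A)$ on any $C$-algebra $A$, together with its completion
$\hsha_C(A)$.

The zero divisors of these algebras are the subject of Guo's paper~\cite{Gu}.
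In characteristic zero, its Theorem~4.2 says when $\sha_C(A)$ is a domain, and
its Theorem~4.6 says when $\hsha_C(C[X])$ is a domain. The first is proved by
ordering the words in a basis of $A$ and comparing the largest shuffles of
pairs of words. The second is proved in four steps: weight zero, prime weight
over a UFD, non-unit weight over a UFD, and localization. These steps use a
description of Baxter ideals and quotients, and an embedding between complete
algebras of different weights. There is also a route to the uncompleted
algebras through Lyndon words. Radford~\cite{Ra} and Hoffman~\cite{Ho} showed
that shuffle and quasi-shuffle algebras over $\QQ$ are polynomial algebras,
and Guo and Xie~\cite{GX} deduced the same for $\sha_\QQ(\QQ[X])$. That route
gives finer information and needs more combinatorics of words.

In this paper we obtain both of Guo's criteria from one identity, the Leibniz
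rule of Lemma~\ref{lem:leib}. For $\sha_C(A)$, differentiating a relation
$xy=0$ produces another one of smaller degree, so no ordering of words or
comparison of shuffles is needed (Theorem~\ref{thm:domain}). For
$\hsha_C(C[X])$, the rule supplies ring homomorphisms to $C[X]$, and given two
non-zero elements we find a homomorphism that kills neither. This treats all
non-zero weights at once, with no Baxter ideals, change of weight or
factorization. It therefore gives a criterion over every domain containing
$\QQ$ (Theorem~\ref{thm:complete}), of which Guo's is a special case
(Corollary~\ref{co:guo}). We also include the remaining theorem of
\cite[Section~4]{Gu}, on positive characteristic (Theorem~\ref{thm:red}). The
proofs use only the definition of the algebras and elementary commutative
algebra.

The tools are old. That removing a letter is a derivation of the shuffle
product, and that the shuffle algebra is a domain in characteristic zero, are
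classical facts; see \cite{GES} and its references. The weighted Leibniz rule
is the defining identity of the differential operators of weight $\lambda$
in~\cite{GK3}. The computation in Proposition~\ref{prop:field} is the one that
shows that a locally nilpotent derivation defines a degree function
\cite[Chapter~1]{Fr}. The homomorphisms in Theorem~\ref{thm:complete} are
specializations of the coordinates in Rota's construction by
sequences~\cite{Ro,GK2}. Expanding the powers of a map congruent to the
identity is the idea of Skolem's method, as used for automorphisms by
Bell~\cite{Be}. Our contribution is to apply these tools to Guo's theorems. We
know of no earlier source for Theorem~\ref{thm:complete}.

Section~\ref{sec:free} recalls the algebras, Section~\ref{sec:leib} proves the
Leibniz rule, and Section~\ref{sec:domain} proves the theorems.

\section{Free Baxter algebras}
\label{sec:free}

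Rings and algebras are commutative with identity, and tensor products are over
$C$. We write $\Fr(B)$ for the field of fractions of a domain $B$, and $N(B)$
for the nil radical of a ring $B$. The Baxter operator plays no part in the
proofs, so we recall only the ring structures from \cite{GK1,GK2}.

\subsection{Shuffle Baxter algebras}

For a $C$-algebra $A$, the {\bf shuffle Baxter algebra} of weight $\lambda$ is
\[ \sha_C(A)=\bigoplus_{n\geq0}A^{\otimes(n+1)}. \]
Elements of $A^{\otimes(n+1)}$ are called homogeneous of {\bf degree} $n$. The
product of $a_0\otimes\cdots\otimes a_m$ and $b_0\otimes\cdots\otimes b_n$ is
the sum of the tensors $a_0b_0\otimes w$ over all {\bf mixable shuffles} $w$.
To form $w$, interleave $a_1,\ldots,a_m$ with $b_1,\ldots,b_n$, keeping the
order of each list, and then merge some or none of the adjacent pairs
$a_i\otimes b_j$ into $\lambda a_ib_j$.

This product has components only in the degrees from $\max(m,n)$ to $m+n$. Its
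component of degree $m+n$ is the product taken with weight zero. In
particular, $A$ is a subring, the projection $\ep$ onto $A$ is a $C$-algebra
homomorphism, and the algebra is graded when $\lambda=0$.

The last factor of a mixable shuffle comes from the first list, from the
second, or from both. Hence for $x,y\in\sha_C(A)$ and $a,b\in A$,
\begin{equation}
\label{eq:rec}
(x\otimes a)(y\otimes b)=\big(x\,(y\otimes b)\big)\otimes a
 +\big((x\otimes a)\,y\big)\otimes b+\lambda\,(xy)\otimes ab.
\end{equation}
Put $e_n=1^{\otimes(n+1)}$. If $A\neq0$ then $e_n\neq0$, because the
multiplication map $A^{\otimes(n+1)}\to A$ sends it to $1$. A single factor
can be inserted into a list of length $n$ in $n+1$ ways and merged with one of
its entries in $n$ ways, so
\begin{equation}
\label{eq:e}
e_1e_n=(n+1)e_{n+1}+n\lambda e_n.
\end{equation}

\subsection{Complete shuffle Baxter algebras}

The component of degree $n$ of $xy$ depends only on the components of $x$ and
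$y$ of degree at most $n$. The multiplication therefore extends to the
{\bf complete shuffle Baxter algebra}
\[ \hsha_C(A)=\prod_{n\geq0}A^{\otimes(n+1)}, \]
which contains $\sha_C(A)$ as a subalgebra. The homomorphism $\ep$ extends as
well. For a set $X$, we abbreviate $\sha_C(C[X])$ to $\sha_C(X)$ and
$\hsha_C(C[X])$ to $\hsha_C(X)$.

\section{The Leibniz rule}
\label{sec:leib}

Given a $C$-linear map $f:A\to C$, define a $C$-linear operator $D_f$ on
$\sha_C(A)$ by
\[ D_f(a)=0,\qquad D_f(x\otimes a)=f(a)\,x
   \qquad(a\in A,\ x\in\sha_C(A)). \]
It lowers degrees by one, and it acts on $\hsha_C(A)$ term by term.

\begin{lemma}
\label{lem:leib}
Suppose that $\lambda=0$ or that $f$ is a $C$-algebra homomorphism. Then
$D=D_f$ satisfies
\[ D(uv)=D(u)\,v+u\,D(v)+\lambda\,D(u)D(v),\qquad u,v\in\hsha_C(A). \]
\end{lemma}

\proof
Both sides are bilinear, and in each degree they involve only finitely many
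components of $u$ and $v$. So we may take $u$ and $v$ to be pure tensors. If
one of them lies in $A$, the identity holds because $D$ kills $A$ and commutes
with multiplication by elements of $A$. Otherwise $u=x\otimes a$ and
$v=y\otimes b$, and (\ref{eq:rec}) gives
\[ D(uv)=f(a)\,xv+f(b)\,uy+\lambda f(ab)\,xy. \]
Under either hypothesis, $\lambda f(ab)=\lambda f(a)f(b)$.
\proofend

\section{Integral domains and reduced algebras}
\label{sec:domain}

\subsection{Case 1: characteristic zero}

\subsubsection{$\sha_C(A)$ over a field}

\begin{prop}
\label{prop:field}
If $C$ is a field of characteristic zero and the $C$-algebra $A$ is a domain,
then $\sha_C(A)$ is a domain for every weight $\lambda$.
\end{prop}

\proof
If two non-zero elements have product zero, then their components of highest
degree have product zero in weight zero. So let $\lambda=0$, and suppose that
$xy=0$ with $x,y$ non-zero and homogeneous and with $\deg x+\deg y$ minimal.
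Since $A$ is a domain, we may assume $\deg x>0$.

Write $x=\sum_r x_r\otimes a_r$ with the $a_r$ linearly independent and
$x_1\neq0$. Choose a linear form $f$ that is $1$ on $a_1$ and $0$ on the other
$a_r$. Then $D=D_f$ is a derivation by Lemma~\ref{lem:leib}, and
$Dx=x_1\neq0$. As $D$ lowers degrees, there are largest integers $i\geq1$ and
$j\geq0$ with $D^ix\neq0$ and $D^jy\neq0$. Only one term survives in the
Leibniz formula for $D^{i+j}$:
\[ 0=D^{i+j}(xy)=\binom{i+j}{i}\,(D^ix)(D^jy). \]
Thus $(D^ix)(D^jy)=0$, contrary to minimality.
\proofend

\subsubsection{$\sha_C(A)$ over a general ring}

As in \cite{Gu}, the general case follows by passing to fractions. Condition~2
below is written there as $(A^{\otimes n})_{\rm tor}=I_0$; we spell out the
meaning it has in that proof.

\begin{theorem}[{\cite[Theorem~4.2]{Gu}}]
\label{thm:domain}
Let $A$ be a $C$-algebra of characteristic zero, let $I_0$ be the kernel of
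$C\to A$, and put $\bar C=C/I_0$. For every weight $\lambda$, these conditions
are equivalent:
\begin{enumerate}
\item $\sha_C(A)$ is a domain;
\item $A$ is a domain, and $A^{\otimes n}$ is a torsion-free $\bar C$-module
for every $n\geq1$;
\item $A$ is a domain, and
$A^{\otimes n}\to\Fr(\bar C)\otimes A^{\otimes n}$ is injective for every
$n\geq1$.
\end{enumerate}
\end{theorem}

\proof
($1\Rightarrow2$). The rings $\bar C\subseteq A$ are subrings of the domain
$\sha_C(A)$, and each $A^{\otimes n}$ is a $\bar C$-submodule of it.

($2\Rightarrow3$). The kernel of this localization map is the
$\bar C$-torsion submodule.

($3\Rightarrow1$). The field $F=\Fr(\bar C)$ has characteristic zero, and
$F\otimes A$ is a domain, being the localization of $A$ at
$\bar C\setminus\{0\}$. By hypothesis $\sha_C(A)$ embeds in
$F\otimes\sha_C(A)$. Tensor powers and the product formula commute with
extension of scalars, so this ring is $\sha_F(F\otimes A)$. It is a domain by
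Proposition~\ref{prop:field}.
\proofend

\subsubsection{$\hsha_C(X)$ over a domain containing $\QQ$}

\begin{theorem}
\label{thm:complete}
Let $C$ be a domain containing $\QQ$, let $\lambda\in C$, and let $X$ be any
set. Then $\hsha_C(X)$ is a domain if and only if
$\bigcap_{r\geq1}\lambda^rC=0$.
\end{theorem}

\proof
Put $A=C[X]$ and $R=\hsha_C(X)$. If $0\neq c\in\bigcap_r\lambda^rC$, then
$\lambda\neq0$ and every $c_n=c/(-\lambda)^n$ lies in $C$. By (\ref{eq:e}),
\[ e_1\sum_{n\geq0}c_ne_n=\sum_{n\geq1}n\,(c_{n-1}+\lambda c_n)\,e_n=0, \]
so $R$ is not a domain. (For $c=1$ this is the zero divisor of \cite{Gu}.)

Now assume $\bigcap_r\lambda^rC=0$, so that also $\bigcap_r\lambda^rA=0$. If
$\lambda=0$, then $\sha_C(X)$ is a graded domain by Theorem~\ref{thm:domain},
since each $A^{\otimes n}$ is a free $C$-module. Multiplying components of
lowest degree shows that $R$ is a domain.

Let $\lambda\neq0$. For a point $p\in C^X$, let $D_p$ be the operator attached
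to evaluation at $p$. Lemma~\ref{lem:leib} shows that
\[ \sigma_p=\id+\lambda D_p \]
is a $C$-algebra endomorphism of $R$. Let $G$ be the monoid generated by the
$\sigma_p$. It has two properties.

\medskip
\noindent{\bf (a)} {\em For each non-zero $z\in R$ there is $s\in G$ with
$\ep(sz)\neq0$.}

Take a non-zero component $z_n\in A\otimes A^{\otimes n}$ of $z$. It is a
polynomial in $n$ copies of $X$ with coefficients in the domain $A$. Since $C$
is infinite, $z_n(p_1,\ldots,p_n)\neq0$ for some $p_1,\ldots,p_n\in C^X$. Then
\[ \ep\big((\sigma_{p_1}-\id)\cdots(\sigma_{p_n}-\id)\,z\big)
   =\lambda^nz_n(p_1,\ldots,p_n)\neq0, \]
and the left side expands as a sum of terms $\pm\ep(sz)$ with $s\in G$.

\medskip
\noindent{\bf (b)} {\em For $s,t\in G$ and $z\in R$, the sequence
$\ep(st^kz)$, $k\geq0$, is identically zero or has only finitely many zeros.}

The map $t$ is $C$-linear and induces the identity on $R/\lambda R$, so
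$(t-\id)^iR\subseteq\lambda^iR$. For each $r\geq1$ the binomial theorem gives
\[ \ep(st^kz)\equiv\sum_{i<r}\binom ki\,\ep\big(s(t-\id)^iz\big)
   \pmod{\lambda^rA}. \]
The right side is a polynomial in $k$ with coefficients in the $\QQ$-vector
space $A/\lambda^rA$. If the sequence has infinitely many zeros, this
polynomial is zero. Every term of the sequence then lies in
$\bigcap_r\lambda^rA=0$.

\medskip
Now let $x,y\in R$ be non-zero. By (a), choose $s,t\in G$ with $\ep(sx)\neq0$
and $\ep(ty)\neq0$. The sequences $\ep(s^mx)$ and $\ep(s^mty)$ are non-zero at
$m=1$ and $m=0$ respectively, so by (b) we can fix an $m$ at which both are
non-zero. Then the sequences $\ep(s^mt^kx)$ and $\ep(s^mt^ky)$ are non-zero at
$k=0$ and $k=1$ respectively, so by (b) both are non-zero at some $k$. The
ring homomorphism $\ep s^mt^k$ from $R$ to the domain $A$ thus kills neither
$x$ nor $y$. Hence $xy\neq0$.
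\proofend

\begin{coro}[{\cite[Theorem~4.6]{Gu}}]
\label{co:guo}
Let $C$ be a domain containing $\QQ$ whose localizations at maximal ideals are
UFDs, and let $X$ be a set. Then $\hsha_C(X)$ is a domain exactly when
$\lambda$ is a non-unit.
\end{coro}

\proof
If $\lambda$ is a unit, then $\bigcap_r\lambda^rC=C$. Otherwise $\lambda$ lies
in a maximal ideal $M$. No non-zero element of the UFD $C_M$ is divisible by
all powers of a non-unit, so $\bigcap_r\lambda^rC=0$.
\proofend

\noindent{\bf Remarks:}
1. By Krull's intersection theorem, the conclusion of the corollary also holds
for every Noetherian domain containing $\QQ$. It fails for some
non-Noetherian domains. With indeterminates $\lambda$ and $u$, take
$C=\QQ[\lambda,u,u/\lambda,u/\lambda^2,\ldots]$. Setting $u=0$ shows that
$\lambda$ is not a unit, yet $u\in\bigcap_r\lambda^rC$.

2. If only the corollary is wanted, Guo's reduction to weight zero can also be
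done in one step. For a non-unit $\lambda\neq0$, enlarge $C$ to $C_M$ with
$\lambda\in M$, and take a prime factor $\pi$ of $\lambda$. Given two non-zero
series, divide each by the largest power of $\pi$ that divides all its
coefficients, and reduce modulo $\pi$. The results are non-zero series of
weight zero over the domain $C_M/\pi C_M\supseteq\QQ$, so their product is
non-zero. This is Step~2 of Guo's proof, with the observation that $\lambda$
itself need not be prime.

\subsection{Case 2: positive characteristic}

In \cite{Gu}, the zero divisors for $\lambda\neq0$ are found through Rota's
construction. They can be read off from (\ref{eq:e}) for all weights at once.
For parts 2 and 3 we condense Guo's arguments.

\begin{theorem}[{\cite[Theorem~4.8]{Gu}}]
\label{thm:red}
Let $C\neq0$ have characteristic $q>0$, and let $A$ be a $C$-algebra
containing $C$.
\begin{enumerate}
\item Neither $\sha_C(A)$ nor $\hsha_C(A)$ is a domain.
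\item If $\lambda=0$, then neither algebra is reduced, and
\begin{align*}
N(\sha_C(A))&=N(A)\oplus\bigoplus_{n\geq1}A^{\otimes(n+1)},\\
N(\hsha_C(A))&\subseteq N(A)\times\prod_{n\geq1}A^{\otimes(n+1)}.
\end{align*}
\item Suppose that $\lambda\neq0$ and that each tensor power algebra
$A^{\otimes k}$, $k\geq1$, is reduced and has no non-zero element killed by
$\lambda$. Then both algebras are reduced.
\end{enumerate}
\end{theorem}

\proof
1. By (\ref{eq:e}), $(e_1+\lambda)\,e_{q-1}=q\,(e_q+\lambda e_{q-1})=0$, and
both factors on the left are non-zero.

2. The homomorphism $\ep$ sends nilpotent elements into $N(A)$, which gives
both inclusions $\subseteq$. For $z=x\otimes a$, equation (\ref{eq:rec}) and
induction give $z^k=k\,(z^{k-1}x)\otimes a$ for $k\geq1$, so $z^q=0$. Thus
every pure tensor of positive degree, in particular $e_1$, is nilpotent. The
reverse inclusion for $\sha_C(A)$ follows, since finite sums of nilpotent
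elements are nilpotent.

3. Let $x\in\hsha_C(A)$ be non-zero, with lowest component $x_m$. Only the
fully merged shuffle of $x_m$ with itself contributes to $x^2$ in degree $m$.
That component is therefore $\lambda^m$ times the square of $x_m$ in the
tensor power algebra $A^{\otimes(m+1)}$, which is non-zero by hypothesis. So
no non-zero element has square zero, and both algebras are reduced.
\proofend

\end{document}
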